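\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gH}{\mathfrak{H}_\Lambda}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cQ}{\mathcal{Q}_\Lambda}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pm}{\mathcal{P}^0_-}
\newcommand{\Pp}{\mathcal{P}^0_+}
\newcommand{\Ppm}{\mathcal{P}^0_\pm}
\newcommand{\alp}{\boldsymbol{\alpha}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pscal}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ex}{Ex}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

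\title{\bf A Short Proof of the Binding Criterion for Atoms and Molecules in the Bogoliubov-Dirac-Fock Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bogoliubov-Dirac-Fock model describes relativistic electrons together with a polarizable Dirac sea. Hainzl, Lewin and S\'er\'e proved that all its minimizing sequences of a given charge are precompact exactly when strict binding inequalities hold. We give a short proof of this theorem under the original assumptions, including the reduction to integer charges and the self-consistent equation.

Instead of localizing states in space, we cut them with finite-rank projectors that commute with the free vacuum. This preserves the Pauli principle exactly, and the error in the energy vanishes by weak convergence alone. No commutator estimate, structure theorem for the variational set or prior lower semi-continuity result is needed.
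\end{abstract}

\section{Introduction}

The kinetic energy of a relativistic electron is given by the Dirac operator
$$D^0=-i\alp\cdot\nabla+\beta\qquad\text{on }L^2(\R^3,\C^4),$$
where $\alp=(\alpha_1,\alpha_2,\alpha_3)$ and $\beta$ are the Dirac matrices. In Dirac's picture, the states of negative energy are occupied by a sea of virtual particles. The Bogoliubov-Dirac-Fock (BDF) model of Chaix and Iracane \cite{CI} treats this sea and the real electrons as one Hartree-Fock system. Its stability was established in \cite{CIL,BBHS}. Hainzl, Lewin and S\'er\'e constructed the polarized vacuum in \cite{HLS1,HLS2}, and Hainzl, Lewin and Solovej \cite{HLSo} identified the free vacuum $\Pm$ from which energies and charges are measured.

An atom or a molecule corresponds to a minimizer of the BDF energy $\E^\nu$ at fixed charge $q$, in the field of a nuclear density $\nu$. Let $E^\nu(q)$ be the infimum. The main theorem of Hainzl, Lewin and S\'er\'e in \cite{HLS3} says that all minimizing sequences are precompact if and only if
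$$E^\nu(q)<E^\nu(q-k)+E^0(k)\qquad\text{for all }k\neq0 .$$
This is a criterion of concentration-compactness type \cite{Lions}. It was verified in two asymptotic regimes in \cite{HLS3}, and by Sok \cite{Sok} for one electron without a nucleus, at weak coupling. Related results are known for the convex model without exchange term \cite{GLS} and for polarons in a crystal \cite{LR}; see also the review \cite{ELS}.

The proof in \cite{HLS3} is the only one that we know. Its difficulty lies in splitting and gluing states $Q$, which need not be trace-class, while keeping the Pauli constraint $0\leq\Pm+Q\leq1$. For gluing, it approximates states by finite-rank ones through a normal form for pairs of projectors and a parametrization of the variational set, and then orthonormalizes translated orbitals. For splitting, it builds localization operators out of spatial cut-offs, and relies on the commutator estimates and the lower semi-continuity analysis of \cite{HLS2,HLSo}.

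\medskip

Here both operations are done with one formula. If $F$ is a finite-rank orthogonal projector commuting with $\Pm$, and $F^\perp=1-F$, then
\begin{equation}\label{glue_intro}
FQF+F^\perp RF^\perp\quad\text{is a state whenever $Q$ and $R$ are states.}
\end{equation}
Such a projector has no reason to almost commute with the kinetic energy, as a slowly varying cut-off does. This does not matter, because we only have to estimate its effect on sequences $R_n$ tending weakly to zero. For these, $R_n-F^\perp R_nF^\perp$ is a finite sum of operators $|u\rangle\langle v_n|$ and $|v_n\rangle\langle u|$, with $u$ fixed and $v_n\wto0$. These operators are not small in norm, but they carry no energy in the limit. Taking for $R_n$ the translates of a state shows that the binding inequalities are necessary. Taking $R_n=Q_n-Q$, for a minimizing sequence $Q_n\wto Q$, shows that they are sufficient. The same projectors reduce the statements on integer charges to facts about matrices.

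Several ingredients are borrowed. Finite-dimensional subspaces adapted to a Fermi sea were used by Canc\`es, Deleurence and Lewin \cite{CDL} to discretize a model of crystals. Localization by general operators, and by finite-rank projectors, appears in many-body theory in \cite{Lewin,LNR}. Expanding the energy around the weak limit is the method of Brezis and Lieb \cite{BL}. As in \cite{HLS3}, coercivity comes from the argument of \cite{BBHS}, and the reduction to integers from Lieb's variational principle \cite{Lieb,Bach}. The Fermi level is treated by the argument of Bach, Lieb, Loss and Solovej \cite{BLLS}. Our contribution is the use of \eqref{glue_intro}, together with Lemma \ref{decoupling} below, for both directions of the theorem.

Apart from textbook operator theory, we quote without proof only Kato's inequality and the construction of the free vacuum, which is needed to define the model. Section \ref{sec_model} contains the definitions and the theorem. Section \ref{sec_prelim} collects the tools, and Section \ref{sec_proof} gives the proof. The continuity of the energy is checked in Appendix \ref{app}.

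\section{Model and main result}\label{sec_model}

\subsection{The free vacuum}
We fix $0\leq\alpha<4/\pi$ and $\Lambda>0$. All operators act on the space $\gH$ of functions in $L^2(\R^3,\C^4)$ whose (unitary) Fourier transform is supported in $B(0,\Lambda)$; those given by a potential or a kernel are compressed to this space. By \cite[Theorem 2.2]{HLSo}, there is a translation-invariant projector $\Pm=1-\Pp$, the free vacuum, such that
\begin{equation}\label{vacuum}
\Pm=\chi_{(-\infty,0)}(\cD^0),\qquad \cD^0=D^0-\alpha\frac{(\Pm-1/2)(x,y)}{|x-y|},
\end{equation}
and
$$\cD^0(p)=g_1(|p|)\,\alp\cdot\frac{p}{|p|}+g_0(|p|)\,\beta,\qquad r\leq g_1(r)\leq r\,g_0(r),$$
with $g_0$ and $g_1$ bounded. Thus $\cD^0$ is bounded, its spectrum is symmetric about $0$, and $|\cD^0(p)|$ is a scalar not smaller than $\sqrt{1+|p|^2}$. We set
$$m:=\min\sigma(|\cD^0|)\geq1 .$$

\subsection{The Bogoliubov-Dirac-Fock energy}
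We write $\norm{\cdot}_1$ and $\norm{\cdot}_2$ for the norms of the trace class $\gS_1$ and of the Hilbert-Schmidt class $\gS_2$, and $Q^{\epsilon\epsilon'}=\mathcal{P}^0_\epsilon Q\mathcal{P}^0_{\epsilon'}$ for the blocks of an operator $Q$. Let $\cX$ be the space of self-adjoint operators for which
$$\norm{Q}_\cX:=\norm{Q}_2+\norm{Q^{++}}_1+\norm{Q^{--}}_1<\infty .$$
This norm is equivalent to that of \cite{HLS3}. The \emph{charge} is $\tr_0Q:=\tr Q^{++}+\tr Q^{--}$, which is the usual trace when $Q\in\gS_1$. The convex set of \emph{states} and its charge sectors are
$$\cQ:=\{Q\in\cX\ :\ 0\leq\Pm+Q\leq1\},\qquad \cQ(q):=\{Q\in\cQ\ :\ \tr_0Q=q\}.$$
No sector is empty, since $\Pm$ and $\Pp$ have infinite rank.

Because of the cut-off, the components of $u\in\gH$ are given by $u_a(x)=\pscal{e_{x,a},u}$, for vectors $e_{x,a}\in\gH$ of constant norm. Hence every $Q\in\gS_2$ has a bounded continuous kernel
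\begin{equation}\label{kernel}
Q(x,y)_{ab}=\pscal{e_{x,a},Qe_{y,b}},
\end{equation}
and a density $\rho_Q(x):=\tr_{\C^4}Q(x,x)$. We need the two scalar products
$$D(f,g):=4\pi\int\frac{\overline{\widehat f(\xi)}\,\widehat g(\xi)}{|\xi|^2}\,d\xi,\qquad
\Ex(Q,R):=\iint\frac{\tr_{\C^4}\big(Q(x,y)^*R(x,y)\big)}{|x-y|}\,dx\,dy .$$
The first one defines the Coulomb space $\cC$. It equals $\iint\overline{f(x)}g(y)|x-y|^{-1}dx\,dy$ for $f,g\in L^1\cap L^\infty$. Given a real density $\nu\in\cC$, the BDF energy is
$$\E^\nu(Q):=\tr_0(\cD^0Q)-\alpha D(\rho_Q,\nu)+\frac\alpha2D(\rho_Q,\rho_Q)-\frac\alpha2\Ex(Q,Q).$$
We shall use it on the whole of $\cX$, and not only on states. This is allowed by the following estimate, essentially \cite[Lemma 1]{HLS3}, which we prove in Appendix \ref{app}.

\begin{lemma}[Continuity of the energy]\label{continuity}
There is a constant $C$ such that
$$D(\rho_Q,\rho_Q)+\Ex(Q,Q)\leq C\norm{Q}_\cX^2\qquad\text{for all }Q\in\cX .$$
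In particular, $\E^\nu$ is Lipschitz on bounded subsets of $\cX$.
\end{lemma}

The mean-field operator of $Q\in\cX$ is
$$\cD_Q:=\cD^0+\alpha(\rho_Q-\nu)\ast\frac1{|\cdot|}-\alpha\frac{Q(x,y)}{|x-y|}.$$
Its quadratic form is $\pscal{u,\cD^0u}+\alpha D(\rho_Q-\nu,|u|^2)-\alpha\Ex(Q,\proj{u})$, so it is bounded and self-adjoint on $\gH$ by Lemma \ref{continuity}.

\subsection{The binding criterion}
Let $E^\nu(q):=\inf\{\E^\nu(Q):Q\in\cQ(q)\}$. The following is \cite[Theorem 1]{HLS3}.

\begin{theorem}[Binding and compactness; Hainzl, Lewin and S\'er\'e]\label{main}
Let $0\leq\alpha<4/\pi$, $\Lambda>0$, $\nu\in\cC$ and $q\in\R$. These two properties are equivalent:
\begin{description}
\item[$(H_1)$] $E^\nu(q)<E^\nu(q-k)+E^0(k)$ for every $k\in\R\setminus\{0\}$;
\item[$(H_2)$] every minimizing sequence for $E^\nu(q)$ is precompact, and has a subsequence converging in the norm of $\cX$ to a minimizer.
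\end{description}
For $q=N\in\Z$, they are also equivalent to
\begin{description}
\item[$(H_1')$] $E^\nu(N)<E^\nu(N-K)+E^0(K)$ for every $K\in\Z\setminus\{0\}$.
\end{description}
Under $(H_2)$, every minimizer $Q$ satisfies
\begin{equation}\label{scf}
\Pm+Q=\chi_{(-\infty,\mu]}(\cD_Q)-\delta\proj{\varphi}
\end{equation}
for some $\mu\in[-m,m]$. Here $\delta=\lceil q\rceil-q$ and, if $\delta\neq0$, $\varphi$ is a unit vector of $\ker(\cD_Q-\mu)$.
\end{theorem}

\section{Preliminaries}\label{sec_prelim}

\subsection{Bounded sequences of states}
For $Q\in\cQ$ and $\gamma=\Pm+Q$, expanding the square gives
\begin{equation}\label{pauli}
Q^{++}-Q^{--}-Q^2=\gamma-\gamma^2\geq0 .
\end{equation}
Set $\cN(Q):=\tr(Q^{++}-Q^{--})$. As $Q^{++}\geq0\geq Q^{--}$, we get $\norm{Q}_\cX\leq\cN(Q)^{1/2}+\cN(Q)$. Kato's inequality $|x|^{-1}\leq\frac\pi2|\nabla|$ on $L^2(\R^3)$ \cite[Chapter V]{Kato}, applied in $x$ for each $y$, shows that
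\begin{equation}\label{kato}
\Ex(Q,Q)\leq\frac\pi2\tr(|\cD^0|Q^2)\qquad\text{for all }Q\in\cX .
\end{equation}
Since $\tr_0(\cD^0Q)=\tr\big(|\cD^0|(Q^{++}-Q^{--})\big)$ and $|\cD^0|\geq1$, we deduce from \eqref{pauli} and \eqref{kato}, as in \cite{BBHS}, that
\begin{equation}\label{coercive}
\E^\nu(Q)\geq\Big(1-\frac{\alpha\pi}4\Big)\cN(Q)-\frac\alpha2D(\nu,\nu)\qquad\text{for all }Q\in\cQ .
\end{equation}
So $E^\nu(q)$ is finite, $E^0(0)=0$, and states of bounded energy are bounded in $\cX$.

We write $Q_n\wto Q$ when $(Q_n)$ is bounded in $\cX$ and $\pscal{u,Q_nv}\to\pscal{u,Qv}$ for all $u,v\in\gH$. A bounded sequence of states has a subsequence converging in this sense to a state. Indeed, one can extract a weak limit $Q$ in $\gS_2$, the constraint passes to the limit, and $\cN(Q)<\infty$ by Fatou's lemma.

\begin{lemma}[Adjusting the charge]\label{charge}
Let $(Q_n)$ be a bounded sequence of states with $\tr_0Q_n\to q$. Then there are $Q_n'\in\cQ(q)$ with $\norm{Q_n'-Q_n}_\cX\to0$. In particular, $\liminf\E^\nu(Q_n)\geq E^\nu(q)$.
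\end{lemma}

\begin{proof}
Fix $A_\pm\in\cQ(q\pm1)$. If $\tr_0Q_n=q\mp\varepsilon_n$ with $\varepsilon_n\geq0$, take $Q_n'=(Q_n+\varepsilon_nA_\pm)/(1+\varepsilon_n)$. The last assertion follows from Lemma \ref{continuity}.
\end{proof}

\subsection{Cutting with finite-rank projectors}
Choose an orthonormal basis of $\Ran\Pm$ and one of $\Ran\Pp$. Let $F_j$ be the orthogonal projector onto the span of the first $j$ vectors of each. It commutes with $\Pm$, so that
$$\Pm+F_jQF_j+F_j^\perp RF_j^\perp=F_j(\Pm+Q)F_j+F_j^\perp(\Pm+R)F_j^\perp .$$
This proves that
\begin{equation}\label{glue}
Q,R\in\cQ\quad\Longrightarrow\quad F_jQF_j+F_j^\perp RF_j^\perp\in\cQ ,
\end{equation}
where $Q$ or $R$ may be zero. The maps $Q\mapsto F_jQF_j$ and $Q\mapsto F_j^\perp QF_j^\perp$ act on each block separately. They are therefore contractions of $\cX$, and
\begin{equation}\label{add}
\tr_0Q=\tr_0(F_jQF_j)+\tr_0(F_j^\perp QF_j^\perp).
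\end{equation}
Since $F_j\to1$ strongly, we also have, for each fixed $Q\in\cX$,
\begin{equation}\label{approx}
F_jQF_j\to Q\quad\text{and}\quad F_j^\perp QF_j^\perp\to0\quad\text{in }\cX\text{ as }j\to\infty .
\end{equation}

\begin{lemma}[Decoupling]\label{decoupling}
Let $R_n\wto0$. For fixed $Q\in\cX$ and fixed $j$, we have $\norm{F_jR_nF_j}_\cX\to0$ and
\begin{align}
\E^\nu(Q+R_n)&=\E^\nu(Q)+\E^0(R_n)+o(1),\label{dec1}\\
\E^0(F_j^\perp R_nF_j^\perp)&=\E^0(R_n)+o(1).\label{dec2}
\end{align}
\end{lemma}

\begin{proof}
The first assertion holds because $F_j$ has finite rank.

The error in \eqref{dec1} is $\alpha D(\rho_Q-\nu,\rho_{R_n})-\alpha\Ex(Q,R_n)$. By \eqref{kernel}, the functions $R_n(x,y)$ and $\rho_{R_n}(x)$ are uniformly bounded and tend to $0$ pointwise. By Lemma \ref{continuity}, they are also bounded in the Hilbert spaces $L^2(|x-y|^{-1}dx\,dy)$ and $\cC$ respectively. They thus tend weakly to $0$ in these spaces: use dominated convergence to test them against compactly supported continuous kernels, and against the functions $f$ with $\widehat f\in C_c^\infty(\R^3\setminus\{0\})$, which form dense subspaces. This proves \eqref{dec1}.

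For \eqref{dec2}, write $F_j=\sum_{a=1}^{2j}\proj{u_a}$. Then
$$R_n-F_j^\perp R_nF_j^\perp=F_jR_n+F_j^\perp R_nF_j=\sum_{a=1}^{2j}\Big(|u_a\rangle\langle R_nu_a|+|F_j^\perp R_nu_a\rangle\langle u_a|\Big).$$
Each term is of the form $T_n=|u\rangle\langle v_n|$ or $T_n^*$, with $u$ fixed and $v_n\to0$ weakly in $\gH$. We have $\tr(\cD^0T_n)=\pscal{v_n,\cD^0u}\to0$. Next, $|\rho_{T_n}|\leq|u|\,|v_n|$ and the Cauchy-Schwarz inequality give
$$D(\rho_{T_n},\rho_{T_n})\leq\iint\frac{|u(x)|^2\,|v_n(y)|^2}{|x-y|}\,dx\,dy=\Ex(T_n,T_n).$$
This integral tends to $0$. Indeed, the region $|x-y|>r$ contributes at most $C/r$. On $|x-y|\leq r$ dominated convergence applies, since $v_n$ is uniformly bounded and tends to $0$ pointwise. The same limits hold for $T_n^*$.

Hence the kinetic term of $R_n-F_j^\perp R_nF_j^\perp$ tends to $0$, and so do its two seminorms $D(\rho_\cdot,\rho_\cdot)^{1/2}$ and $\Ex(\cdot,\cdot)^{1/2}$. As these seminorms are bounded along $(R_n)$, \eqref{dec2} follows.
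\end{proof}

\subsection{Finite-rank variations}
The energy is quadratic. For $Q\in\cX$, vectors $u_a\in\gH$ and real numbers $t_a$, finitely many in number, expanding it gives
\begin{equation}\label{expansion}
\E^\nu\Big(Q+\sum_at_a\proj{u_a}\Big)=\E^\nu(Q)+\sum_at_a\pscal{u_a,\cD_Qu_a}+\alpha\sum_{a<b}t_at_b\,W(u_a,u_b),
\end{equation}
where
\begin{align*}
W(u,v)&:=D(|u|^2,|v|^2)-\Ex(\proj{u},\proj{v})\\
&\phantom{:}=\frac12\iint\frac{|u(x)\otimes v(y)-v(x)\otimes u(y)|^2}{|x-y|}\,dx\,dy .
\end{align*}
Note that $W(u,v)\geq0$, with equality exactly when $u$ and $v$ are collinear.

\section{Proof of Theorem \ref{main}}\label{sec_proof}

\noindent\textbf{Step 1:} \textit{$(H_2)$ implies $(H_1)$.}
Let $k\in\R$, $Q\in\cQ(q-k)$ and $R\in\cQ(k)$. Let $R_n$ be the translate of $R$ by the vector $(n,0,0)$. Then $R_n\in\cQ(k)$ and $\E^0(R_n)=\E^0(R)$. Moreover $R_n\wto0$, because $R$ is compact and the translation operators tend weakly to $0$. By \eqref{glue},
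$$G_{j,n}:=F_jQF_j+F_j^\perp R_nF_j^\perp$$
is a state. For fixed $j$ we have $F_j^\perp R_nF_j^\perp\wto0$, so Lemma \ref{decoupling} and \eqref{add} give
$$\lim_{n\to\infty}\E^\nu(G_{j,n})=\E^\nu(F_jQF_j)+\E^0(R),\qquad \lim_{n\to\infty}\tr_0(F_j^\perp G_{j,n}F_j^\perp)=k .$$
Now choose $Q$ and $R$ almost minimizing, then $j$ large using \eqref{approx}, and then $n$ large. This produces states $G_i$ and integers $j_i\to\infty$ such that
\begin{equation}\label{trial}
\E^\nu(G_i)\to E^\nu(q-k)+E^0(k),\qquad\tr_0G_i\to q,\qquad\tr_0(F_{j_i}^\perp G_iF_{j_i}^\perp)\to k .
\end{equation}
They are bounded by \eqref{coercive}. By Lemmas \ref{continuity} and \ref{charge}, we may assume that $G_i\in\cQ(q)$ without changing these limits. Therefore $E^\nu(q)\leq E^\nu(q-k)+E^0(k)$.

If equality holds, $(G_i)$ is a minimizing sequence. Under $(H_2)$ it converges, along a subsequence, to some $G$ in $\cX$. Then
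$$\norm{F_{j_i}^\perp G_iF_{j_i}^\perp}_\cX\leq\norm{G_i-G}_\cX+\norm{F_{j_i}^\perp GF_{j_i}^\perp}_\cX\to0,$$
and \eqref{trial} forces $k=0$. This proves $(H_1)$.

\bigskip

\noindent\textbf{Step 2:} \textit{$(H_1)$ implies $(H_2)$.}
Let $(Q_n)$ be a minimizing sequence. Its subsequences are again minimizing, so it suffices to find one that converges to a minimizer. By \eqref{coercive} we may assume that $Q_n\wto Q\in\cQ$. Set
$$k:=q-\tr_0Q,\qquad R_n:=Q_n-Q .$$
Choose $j_n\to\infty$ so slowly that $\norm{F_jR_nF_j}_\cX\to0$ and \eqref{dec2} remain true with $j=j_n$. We abbreviate $F=F_{j_n}$ and introduce
$$S_n:=F^\perp Q_nF^\perp,$$
which is a state by \eqref{glue}. By \eqref{approx}, we have $FQ_nF\to Q$ and $S_n-F^\perp R_nF^\perp\to0$ in $\cX$. The first limit and \eqref{add} give $\tr_0S_n\to k$. The second one, with \eqref{dec1}, \eqref{dec2} and Lemma \ref{continuity}, gives
\begin{equation}\label{split}
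\E^\nu(Q_n)=\E^\nu(Q)+\E^0(S_n)+o(1).
\end{equation}
Applying Lemma \ref{charge} to $(S_n)$, we obtain $E^\nu(q)\geq E^\nu(q-k)+E^0(k)$. By $(H_1)$, $k=0$.

It follows that $\E^\nu(Q)\geq E^\nu(q)$. Since $\E^0(S_n)\geq(1-\alpha\pi/4)\cN(S_n)$, \eqref{split} shows that $Q$ is a minimizer and that $\cN(S_n)\to0$. To conclude, let $M_n:=Q_n^{++}-Q_n^{--}$, and recall from \eqref{pauli} that $Q_n^2\leq M_n$. Then
$$\norm{Q_nF^\perp}_2\leq\norm{M_n^{1/2}F^\perp}_2=\cN(S_n)^{1/2},$$
$$\norm{Q_n^{\pm\pm}F^\perp}_1\leq\norm{M_nF^\perp}_1\leq\cN(Q_n)^{1/2}\,\cN(S_n)^{1/2}.$$
Thus $Q_n-FQ_nF=F^\perp Q_n+FQ_nF^\perp$ tends to $0$ in $\cX$, and $Q_n\to Q$ in $\cX$.

\begin{remark}
The derivation of \eqref{split} applies to any weakly convergent sequence of states. As $\E^0(S_n)\geq0$, it also proves the weak lower semi-continuity of $\E^\nu$ on $\cQ$, known from \cite{HLS2,HLSo}.
\end{remark}

\medskip

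\noindent\textbf{Step 3:} \textit{Integer charges.}
Let $\bar E^\nu$ be the continuous function which equals $E^\nu$ on $\Z$ and is affine between consecutive integers. We claim that
\begin{equation}\label{interp}
\E^\nu(Q)\geq\bar E^\nu(\tr_0Q)\qquad\text{for all }Q\in\cQ .
\end{equation}
By \eqref{glue} and \eqref{approx}, we may assume that $Q=F_jQF_j$. Lieb's argument \cite{Lieb,Bach} then applies in finite dimension. Let $(u_a)$ be an orthonormal basis of $\Ran F_j$ which diagonalizes $F_j(\Pm+Q)F_j$. Then $Q$ is one of the states
$$Q_t:=-\Pm F_j+\sum_{a=1}^{2j}t_a\proj{u_a},\qquad t\in[0,1]^{2j},$$
and $\tr_0Q_t=\sum_at_a-j$. If two coordinates $t_a,t_b$ lie in $(0,1)$, replace them by $t_a+s$ and $t_b-s$. The charge is unchanged and, by \eqref{expansion}, the energy is concave in $s$. So we can bring one of the two coordinates to $0$ or $1$ without raising the energy. After finitely many such moves, all coordinates are $0$ or $1$, except possibly one, of value $\theta$. The charge is then $n+\theta$ with $n\in\Z$. By \eqref{expansion} the energy is affine in this last coordinate, hence at least $(1-\theta)E^\nu(n)+\theta E^\nu(n+1)$. This proves \eqref{interp}.

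Assume now $(H_1')$. The function
$$k\mapsto\bar E^\nu(N-k)+\bar E^0(k)-E^\nu(N)$$
vanishes at $0$, is positive at all other integers, and is affine in between. It is therefore positive for every $k\neq0$. As $E^\nu\geq\bar E^\nu$ and $E^0\geq\bar E^0$ by \eqref{interp}, we get $(H_1)$. The converse is trivial.

\bigskip

\noindent\textbf{Step 4:} \textit{The self-consistent equation.}
Assume $(H_2)$, hence $(H_1)$, and let $Q$ be a minimizer. If $\alpha=0$, then $E^\nu=E^0$ and the inequality in $(H_1)$ fails for $k=q$. So $q=0$, $Q=0$ by \eqref{coercive}, and \eqref{scf} holds with $\mu=0$. From now on $\alpha>0$, and we write $\gamma=\Pm+Q$ and $H=\cD_Q$.

\smallskip

\emph{(a) $\gamma$ commutes with $H$.} Let $A$ be self-adjoint and of finite rank. For $s\in\R$, the operator
$$T_s:=e^{isA}\gamma e^{-isA}-\gamma=\big[e^{isA}-1,\gamma e^{-isA}\big]$$
has finite rank and trace zero, so that $Q+T_s\in\cQ(q)$. Since $T_s=is[A,\gamma]+O(s^2)$ in $\gS_1$, we have $\E^\nu(Q+T_s)=\E^\nu(Q)+is\tr(A[\gamma,H])+O(s^2)$. The linear term vanishes for every $A$, which means that $[\gamma,H]=0$.

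\smallskip

\emph{(b) The Fermi level.} Call a unit vector \emph{occupied} if it lies in $\Ran\gamma$, and \emph{vacant} if it lies in $\Ran(1-\gamma)$; it may be both. If $u=\gamma w$, then $\proj{u}\leq\norm{w}^2\gamma^2\leq\norm{w}^2\gamma$, and likewise with $1-\gamma$. Thus, for $u$ occupied, $v$ vacant and $s,t\geq0$ small, $Q-s\proj{u}+t\proj{v}$ is a state. By \eqref{expansion},
\begin{equation}\label{variation}
E^\nu(q-s+t)\leq E^\nu(q)-s\pscal{u,Hu}+t\pscal{v,Hv}-\alpha st\,W(u,v).
\end{equation}
Taking $s=t>0$, we find
\begin{equation}\label{aufbau}
\pscal{u,Hu}\leq\pscal{v,Hv},\quad\text{with equality only if $u$ and $v$ are collinear.}
\end{equation}
Next, $E^0(\pm t)\leq mt$ for $0\leq t\leq1$, because $\E^0(\pm t\proj{w})=t\pscal{w,|\cD^0|w}$ for unit vectors $w\in\Ran\Ppm$. Hence $(H_1)$ gives $E^\nu(q\pm t)>E^\nu(q)-mt$ for $0<t\leq1$. Taking $t=0$ or $s=0$ in \eqref{variation}, we deduce that
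\begin{equation}\label{thresholds}
\pscal{u,Hu}<m,\qquad\pscal{v,Hv}>-m .
\end{equation}
We define
$$\mu:=\max\Big\{-m,\ \sup_{u\text{ occupied}}\pscal{u,Hu}\Big\}\in[-m,m].$$
By \eqref{aufbau} and \eqref{thresholds}, the quadratic form of $H-\mu$ is non-positive on $\Ran\gamma$ and non-negative on $\Ran(1-\gamma)$. As $\gamma$ preserves the spectral subspaces of $H$, it follows that $\gamma=0$ on $\Ran\chi_{(\mu,\infty)}(H)$ and that $\gamma=1$ on $\Ran\chi_{(-\infty,\mu)}(H)$.

\smallskip

\emph{(c) The last shell.} Let $V:=\ker(H-\mu)$, which is invariant under $\gamma$. If $(1-\gamma)V=\{0\}$, then \eqref{scf} holds with $\delta=0$. Otherwise $V$ contains a vacant vector, and $\mu>-m$ by \eqref{thresholds}.

In this second case we claim that $\gamma V\neq\{0\}$ too. If not, $\gamma=\chi_{(-\infty,\mu)}(H)$. By the definition of $\mu$, the positive number $\mu+m$ is then the top of the spectrum of $\gamma(H+m)$, and it is not an eigenvalue. So it belongs to the essential spectrum. On the other hand, $H-\cD^0$ is compact: if $w_n\to0$ weakly, then \eqref{dec1} with $R_n=\proj{w_n}$ says that $\pscal{w_n,(H-\cD^0)w_n}\to0$. Thus $\gamma(H+m)$ is a compact perturbation of $\Pm(\cD^0+m)\leq0$, which contradicts Weyl's theorem.

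By \eqref{aufbau}, every vector of $\gamma V$ is collinear with every vector of $(1-\gamma)V$. These two nonzero subspaces span $V$, so both are equal to $V$, which is a line $\C\varphi$. This gives \eqref{scf} with some $\delta\in(0,1)$.

\smallskip

\emph{(d) The value of $\delta$.} In both cases $0\leq\delta<1$ and, with $P:=\chi_{(-\infty,\mu]}(H)$, the state $Q':=P-\Pm$ has charge $q+\delta$. It remains to see that this is an integer. This is a known property of pairs of projectors \cite{ASS,HLS1}, which \eqref{approx} yields directly. Let $Q_j':=F_jQ'F_j$, and let $t_a\in[0,1]$ be the eigenvalues of $F_jPF_j$ on $\Ran F_j$. Then $\tr_0Q_j'=\sum_at_a-j$, and by \eqref{pauli}
$$\operatorname{dist}(\tr_0Q_j',\Z)\leq2\sum_at_a(1-t_a)=2\big(\cN(Q_j')-\norm{Q_j'}_2^2\big).$$
As $j\to\infty$, the right-hand side tends to $2(\cN(Q')-\norm{Q'}_2^2)=2\tr(P-P^2)=0$. Hence $q+\delta\in\Z$, that is, $\delta=\lceil q\rceil-q$. Theorem \ref{main} is proved.\qed

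\appendix
\section{Proof of Lemma \ref{continuity}}\label{app}
The bound on $\Ex(Q,Q)$ follows from \eqref{kato}. For the density we treat the four blocks of $Q$ separately, following \cite[Appendix A]{HLS3}. The pointwise bound on the symbol $\Pm(p)$ used there is replaced by an integrated one, which can be read off from \eqref{vacuum}.

For the diagonal blocks, $\norm{\rho_{Q^{\pm\pm}}}_{L^1}\leq\norm{Q^{\pm\pm}}_1$. The Fourier transform of $\rho_{Q^{\pm\pm}}$ is thus bounded by $\norm{Q}_\cX$. It is supported in $B(0,2\Lambda)$, where $|\xi|^{-2}$ is integrable, and this gives the desired estimate.

For the off-diagonal blocks, let $B_\xi:=\{p:|p|<\Lambda,\ |p+\xi|<\Lambda\}$. We first show that
\begin{equation}\label{symbol}
\int_{B_\xi}\norm{\Pm(p+\xi)-\Pm(p)}^2\,dp\leq C|\xi|^2,
\end{equation}
where $\norm{\cdot}$ is the operator norm on $\C^4$. The kernel of $\Pm-1/2$ is $f(x-y)$ with $f\in L^2\cap L^\infty$, because its symbol is bounded and compactly supported. By \eqref{vacuum}, $\cD^0(p)-D^0(p)$ is, on $B(0,\Lambda)$, a constant multiple of the Fourier transform of $f(x)/|x|\in L^2$. Since $|e^{-i\xi\cdot x}-1|\leq|\xi|\,|x|$ and $D^0(p)$ is affine, Plancherel's theorem gives \eqref{symbol} with $\cD^0$ in place of $\Pm$. Finally,
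$$\Pm(p)=\frac12-\frac{\cD^0(p)}{2\norm{\cD^0(p)}}\qquad\text{with }\norm{\cD^0(p)}\geq1,$$
so that $\norm{\Pm(p')-\Pm(p)}\leq\norm{\cD^0(p')-\cD^0(p)}$. This proves \eqref{symbol}.

Denoting by $\widehat Q$ the kernel of $Q$ in Fourier space, we have
$$\widehat{\rho_{Q^{+-}}}(\xi)=(2\pi)^{-3/2}\int_{B_\xi}\tr_{\C^4}\Big(\Pm(p)\,\Pp(p+\xi)\,\widehat Q(p+\xi,p)\Big)\,dp,$$
and $\Pm(p)\Pp(p+\xi)=\Pm(p)\big(\Pm(p)-\Pm(p+\xi)\big)$. By \eqref{symbol} and the Cauchy-Schwarz inequality,
$$\frac{|\widehat{\rho_{Q^{+-}}}(\xi)|^2}{|\xi|^2}\leq C\int_{B_\xi}|\widehat Q(p+\xi,p)|^2\,dp .$$
Integrating in $\xi$ gives $D(\rho_{Q^{+-}},\rho_{Q^{+-}})\leq C\norm{Q}_2^2$. The same bound holds for $\rho_{Q^{-+}}=\overline{\rho_{Q^{+-}}}$.\qed

\end{document}
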